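\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lh}{\mathcal{L}_h}
\newcommand{\Lv}{\mathcal{L}_3}
\newcommand{\ddt}{\frac{d}{d\tau}}

\begin{document}

\title[Stability of the singular Burgers vortex]{A short proof of the stability of the singular Burgers vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} Maekawa, Miura and Prange proved that the blow-up solutions of Burgers vortex type of the Navier-Stokes equations are stable under large two-dimensional and small three-dimensional perturbations, and they identified the next term in the blow-up profile. We give a short proof of their theorem that assumes no earlier stability result. Energy inequalities replace the spectral analysis of the linearized operator, and the inverse function theorem handles the nonlinear problem on the whole time interval at once.

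\section{Introduction}

A vortex tube in an axisymmetric strain is intensified by stretching and spread by viscosity. For a constant strain the two effects balance in the Burgers vortex \cite{Bu}, a steady solution of
\[
\partial_tV-\Delta V+V\cdot\nabla V+\nabla P=0,\qquad \nabla\cdot V=0,\qquad x\in\R^3 .
\]
Its two-dimensional stability is due to Giga-Kambe \cite{GK} for small circulation and to Gallay-Wayne \cite{GW1} in general. The corresponding three-dimensional results are those of Gallay-Wayne \cite{GW2} and Gallay-Maekawa \cite{GM1}; see the survey \cite{GM2}.

A strain that grows in time can make the tube collapse. For $y\in\R^2$ put $y^\perp=(-y_2,y_1)$ and
\[
g(y)=\frac{e^{-|y|^2/4}}{4\pi},\qquad U(y)=\varphi(|y|^2)\,y^\perp,\qquad \varphi(s)=\frac{1-e^{-s/4}}{2\pi s},
\]
and let $G=(0,0,g)$, $U^G=(U,0)$. For $\mu>1$ and $\alpha\in\R$, Moffatt \cite{Mo} (see also \cite{OO}) found the solution
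\[
V^{sB}=\frac{\mu}{2(1-t)}(-x_1,-x_2,2x_3)+\alpha\sqrt{\beta}\,U^G(\sqrt\beta\,x'),\qquad \beta=\beta(t)=\frac{\mu-1}{1-t},
\]
called the singular Burgers vortex. Its vorticity is $\Omega^{sB}=\alpha\beta\,G(\sqrt\beta\,x')$. A perturbation $\omega$ of the vorticity, with velocity $u=K_{3D}*\omega$, satisfies
\begin{equation}\label{e.omega}
\partial_t\omega-\Delta\omega+(V^{sB}+u)\cdot\nabla\omega-\omega\cdot\nabla(V^{sB}+u)+u\cdot\nabla\Omega^{sB}-\Omega^{sB}\cdot\nabla u=0 .
\end{equation}
Following \cite{Lu,MMP}, we set
\[
\xi=(y,z)=\sqrt\beta\,x,\qquad \tau=-(\mu-1)\log(1-t),\qquad \omega=\beta\,\W(\xi,\tau),\qquad u=\sqrt\beta\,\V(\xi,\tau).
\]
Then \eqref{e.omega} becomes
\begin{equation}\label{e.W}
\partial_\tau\W=(L-\alpha\Lambda)\W+N(\W,\W),
\end{equation}
where, with $\chi=\frac{2\mu+1}{2(\mu-1)}>1$,
\begin{gather*}
L=\Lh+\Lv-(\chi+\tfrac12)\operatorname{diag}(1,1,0),\qquad \Lh=\Delta_y+\tfrac12y\cdot\nabla_y+1,\qquad \Lv=\partial_z^2-\chi z\partial_z,\\
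N(f,h)=h\cdot\nabla(K_{3D}*f)-(K_{3D}*f)\cdot\nabla h,\qquad \Lambda w=-N(G,w)-N(w,G).
\end{gather*}
Let $S(\tau)=e^{\tau(L-\alpha\Lambda)}$ be the semigroup constructed in Subsection \ref{s.tools}. As in \cite{MMP}, we call $\omega$, or $\W$, a mild solution if
\begin{equation}\label{e.mild}
\W(\tau)=S(\tau)\W_0+\int_0^\tau S(\tau-s)N(\W(s),\W(s))\,ds .
\end{equation}
The spaces below are defined at the end of this section. For finite $m$ it does not matter whether their weight is written in $x$ or in $\xi$. For $m=\infty$ it is written in $\xi$, the variable in which \eqref{e.mild} is posed. Remark \ref{r.gauss} treats the other choice.

\begin{theorem}[{\cite[Theorem 1]{MMP}}]\label{t.main}
Let $\alpha\in\R$, $\mu>1$, $m\in(2,\infty]$ and $\omega_{0,2d}\in L^2_0(m)$. There are $\varepsilon\in(0,1)$ and $C>0$, depending only on these data, with the following property. If $\omega_0=(0,0,\omega_{0,2d})+\omega_{0,3d}\in\X(m)$ is divergence-free and $\|\omega_{0,3d}\|_m\le\varepsilon$, then \eqref{e.omega} has a unique mild solution with initial value $\omega_0$ such that $\omega$ and $t^{1/2}\partial_j\omega$, $j=1,2,3$, belong to $L^\infty_{loc}([0,1);\X(m))$. Its velocity satisfies
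\begin{gather}
\limsup_{t\to1}\,(1-t)^{1-\frac\mu2}\|u(t)\|_{L^\infty(\R^3)}<\infty,\label{e.main1}\\
\limsup_{t\to1}\Big\|(1-t)^{1-\frac\mu2}u(t)-\sqrt{\mu-1}\sum_{i=1,2}\lambda_i(\partial_iU^G)\big(\sqrt{\beta(t)}\,\cdot\big)\Big\|_{L^\infty(\R^3)}\le C\|\omega_{0,3d}\|_m,\label{e.main2}
\end{gather}
where $\lambda_i=-\sqrt{\mu-1}\int_{\R^2}x_i\,\omega_{0,2d}\,dx'$.
\end{theorem}

In \cite{MMP}, estimate \eqref{e.main2} is stated for $\alpha\ne0$ and with $C\varepsilon$ on the right. That paper also has results for $1<m\le2$ and a local refinement of \eqref{e.main2}. They are not part of this theorem and we do not discuss them.

The proof in \cite{MMP} rests on the spectral theory of \cite{GW1,GM1}. For each of two planar operators one locates the essential spectrum, proves that the remaining eigenfunctions have Gaussian decay, and bounds the eigenvalues. High-order vertical derivatives and interpolation then give the three-dimensional estimate, and the nonlinear solution is built on a succession of time intervals. We replace these steps as follows.
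\begin{enumerate}
\item The horizontal vorticity $w'$ is controlled by two energy inequalities, for $w'$ and for $y\cdot w'$. They close because $\nabla'\cdot w'=-\partial_3w_3$ is an error term.
\item The vertical vorticity is the sum of a damped passive scalar and a part with Gaussian decay. Each obeys an energy inequality.
\item Any exponential bound on $S(\tau)$ implies a better one, until the rate $e^{-\tau/2}$ is reached. Only one vertical derivative is used.
\item The data of decaying solutions form an open set, and every planar solution enters this set.
\end{enumerate}

Several ingredients are borrowed. The damping of vertical derivatives appears in \cite{RD}. Its use to reduce to a planar problem, by comparing the two Biot-Savart laws, is the central idea of \cite{GM1}. The equation for $y\cdot w'$ is used there for eigenfunctions, and in \cite{BGH} for an evolution problem. The skew-symmetry of the planar operator in the Gaussian space is from \cite{GW1}, and the splitting in (2) is the simplest case of the method of \cite{GMM}. Step (4) follows the pattern of \cite{PRST,ADT}. The convergence of large planar solutions is a theorem of \cite{GW1}. We include a proof, which uses the two Lyapunov functions of that paper and is close to \cite{GR}.

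Apart from classical inequalities and the spectrum of the harmonic oscillator, we quote two facts: global well-posedness in two dimensions, and Aronson's lower bound for heat kernels. Both are stated in Subsection \ref{s.2d}.

\subsection*{Outline of the paper}
Section \ref{s.lin} proves the decay of $S(\tau)$. Section \ref{s.nl} treats large planar data, then three-dimensional perturbations of them, and deduces Theorem \ref{t.main}.

\subsection*{Notations}
We write $w=(w',w_3)$, $\nabla'=\nabla_y$, $\partial_3=\partial_z$ and $a(\tau)=1-e^{-\tau}$. The Biot-Savart laws are
\[
K_{3D}*f=-\frac1{4\pi}\int_{\R^3}\frac{(\xi-\eta)\times f(\eta)}{|\xi-\eta|^3}\,d\eta,\qquad K_{2D}(y)=\frac{y^\perp}{2\pi|y|^2}.
\]
Convolution with $K_{2D}$, norms $\|\cdot\|_{L^p}$ and integrals with no stated domain are taken in $y\in\R^2$.

For a weight $\rho(y)$, let $L^2(\rho)=L^2(\R^2,\rho\,dy)$ and let $X(\rho)$ be the space of bounded continuous maps from $\R$ to $L^2(\rho)$. We set
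\[
\|f\|_\rho=\sup_{z}\|f(\cdot,z)\|_{L^2(\rho)},\qquad [f]_{\tau,\rho}=\|f\|_\rho+a(\tau)^{1/2}\|\nabla f\|_\rho .
\]
Functions of $y$ are identified with functions independent of $z$. For the weights
\[
\rho_0=1,\qquad \rho_m=\Big(1+\frac{|y|^2}{4m}\Big)^m,\qquad \rho_\infty=e^{|y|^2/4}
\]
we write $L^2(m)$, $X(m)$ and $\|\cdot\|_m$. A subscript $0$ on a space means that $\int f\,dy=0$ for every $z$, and $\X(m)=X(m)\times X(m)\times X_0(m)$. We call \emph{admissible} the weights $\rho_m$ with $2<m<\infty$ and $e^{c|y|^2}$ with $0<c<\frac12$. Time integrals are taken in $L^2(\rho)$ for each fixed $z$.

Until Subsection \ref{s.end} we fix
\[
2<m\le3,\qquad \tfrac12<\nu<\tfrac{m-1}2\le 1,
\]
and omit the weight $\rho_m$ from $\|f\|$ and $[f]_\tau$. We let $Y$ be the closed subspace of divergence-free fields in $\X(m)$.

\section{The linearized problem}\label{s.lin}

The aim of this section is the following estimate.

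\begin{proposition}[linear stability]\label{p.lin}
There is $C=C(\alpha,\mu,m)$ such that $[S(\tau)f]_\tau\le Ce^{-\tau/2}\|f\|$ for all $f\in Y$ and $\tau>0$.
\end{proposition}

\subsection{Basic estimates and construction of the semigroup}\label{s.tools}

The commuting semigroups generated by $\Lh$ and $\Lv$ are
\begin{align*}
e^{\tau\Lh}f(y)&=e^\tau\int f\big(e^{\tau/2}(y-\sqrt{a(\tau)}\,\zeta)\big)\,g(\zeta)\,d\zeta,\\
e^{\tau\Lv}f(z)&=\frac1{\sqrt{2\pi}}\int_\R f\big(e^{-\chi\tau}z+s\sqrt{a(2\chi\tau)/\chi}\,\big)\,e^{-s^2/2}\,ds .
\end{align*}
Let $\rho$ be admissible. If $y=e^{-\tau/2}\eta+\sqrt{a(\tau)}\,\zeta$, then $|y|^2\le|\eta|^2+|\zeta|^2$, so $\rho(y)\le\rho(\eta)\rho(\zeta)$. Moreover $\rho^{1/2}(g+|\nabla g|)$ is integrable. Minkowski's inequality, with derivatives placed on the Gaussians, therefore gives
\begin{equation}\label{e.free}
[e^{\tau L}f]_{\tau,\rho}\le C_T\|f\|_\rho,\qquad 0<\tau\le T<\infty .
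\end{equation}
The semigroup $e^{\tau L}$ preserves $Y$, since $e^{\tau\Lh}$ preserves integrals and $\nabla\cdot e^{\tau L}f=e^{\tau(\Lh+\Lv-\chi)}\nabla\cdot f$.

\begin{lemma}\label{l.BS}
Let $f\in X(m)^3$, $v=K_{3D}*f$, and let $\rho$ be admissible. Whenever the right-hand sides are finite,
\begin{gather}
\sup_z\|v\|_{L^4}\le C\|f\|,\qquad \|v\|_{L^\infty(\R^3)}\le C\|f\|^{1/2}\|\nabla f\|^{1/2},\label{e.BS1}\\
\sup_z\|v'-K_{2D}*f_3\|_{L^4}\le C\|f\|^{2/3}\|\partial_3f\|^{1/3},\label{e.BS2}\\
\|N(f,h)\|_\rho\le Ca(\tau)^{-3/4}[f]_\tau[h]_{\tau,\rho}.\label{e.N}
\end{gather}
If moreover $\nabla\cdot h=0$, then $N(f,h)\in Y$.
\end{lemma}

\begin{proof}
The $L^{4/3}$ and $L^4$ norms of $y\mapsto(|y|^2+s^2)^{-1}$ are $C|s|^{-1/2}$ and $C|s|^{-3/2}$. Since $L^2(m)\subset L^1\cap L^2$, Young's inequality in $y$ gives
\[
\|v(\cdot,z)\|_{L^4}\le C\int_\R\min\big(|s|^{-1/2},|s|^{-3/2}\big)\,\|f(\cdot,z-s)\|_{L^2(m)}\,ds .
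\]
This is the first bound in \eqref{e.BS1}. The second follows from $\nabla v=K_{3D}*\nabla f$ and $\|v\|_{L^\infty}^2\le C\|v\|_{L^4}\|\nabla'v\|_{L^4}$.

For a field independent of $z$ we have $v'=K_{2D}*f_3$. So \eqref{e.BS2} follows by applying the displayed inequality to $f-f(\cdot,z)$, because
\[
\|f(\cdot,z-s)-f(\cdot,z)\|_{L^2(m)}\le2|s|^{1/3}\|f\|^{2/3}\|\partial_3f\|^{1/3}.
\]

The function $\phi=\rho^{1/2}$ is convex, so $\int|\nabla'(\phi h)|^2=\int\phi^2|\nabla'h|^2-\int|h|^2\phi\Delta\phi\le\|\nabla h\|_\rho^2$. By Ladyzhenskaya's inequality, $\|\phi h\|_{L^4}^2\le C\|h\|_\rho\|\nabla h\|_\rho$. Now \eqref{e.N} follows from \eqref{e.BS1} and
\[
\|\phi N(f,h)\|_{L^2}\le\|\phi h\|_{L^4}\|\nabla v\|_{L^4}+\|v\|_{L^\infty}\|\nabla h\|_\rho .
\]
Finally, if $\nabla\cdot h=0$, then $N(f,h)=\nabla\times(v\times h)$. This field is divergence-free, and its third component is the horizontal divergence of a field integrable in $y$.
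\end{proof}

The integral equations in this paper are solved with the next lemma. Let $Z$ be a closed subspace of $X(\rho)$ or $X(\rho)^3$, and let $0<T\le\infty$. We denote by $E_T(Z)$ the Banach space of measurable $w$ with values in $Z$ such that
\[
\|w\|_{E_T}=\sup_{0<\tau<T}e^{\tau/2}[w(\tau)]_{\tau,\rho}<\infty .
\]
For finite $T$, the exponential factors here and below play no role.

\begin{lemma}\label{l.V}
Let $\mathcal R(\tau)$ and $\mathcal A(\tau)$, $0<\tau<T$, be measurable families of linear operators with values in $Z$ such that, for $f\in Z$,
\[
[\mathcal R(\tau)f]_{\tau,\rho}\le C_1e^{-\tau/2}\|f\|_\rho,\qquad \|\mathcal A(\tau)f\|_\rho\le C_2\,a(\tau)^{-3/4}e^{-\tau/2}[f]_{\tau,\rho}.
\]
Then $\mathcal Jw(\tau)=\int_0^\tau\mathcal R(\tau-s)\mathcal A(s)w(s)\,ds$ has norm at most $CC_1C_2$ on $E_T(Z)$, and $I-\mathcal J$ is invertible.
\end{lemma}

\begin{proof}
Put $k(\tau,s)=a(\tau)^{1/2}a(\tau-s)^{-1/2}a(s)^{-3/4}e^{-s/4}$. Then $\int_0^\tau k^{5/4}ds$ is bounded uniformly in $\tau$. For $\kappa\ge0$, insert the factor $e^{-\kappa a(\tau)}$ in the definition of $\|\cdot\|_{E_T}$. The new norm is equivalent to the old one, since $0\le a\le1$. By H\"older's inequality, the new norm of $\mathcal J$ is at most
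\begin{multline*}
C_1C_2\sup_\tau\int_0^\tau k(\tau,s)\,e^{-s/4}e^{-\kappa(a(\tau)-a(s))}ds\\
\le CC_1C_2\sup_\tau\Big(\int_0^\tau e^{-5\kappa(a(\tau)-a(s))}a'(s)\,ds\Big)^{1/5}\le CC_1C_2\min(1,\kappa^{-1/5}).
\end{multline*}
Take $\kappa=0$ for the first claim and $\kappa$ large for the second.
\end{proof}

By \eqref{e.free} and \eqref{e.N}, the lemma applies with $\mathcal R=e^{\tau L}$, $\mathcal A=-\alpha\Lambda$ and any finite $T$. It defines the semigroup $S(\tau)$ on $X(m)^3$ and on $Y$, with
\begin{equation}\label{e.loc}
[S(\tau)f]_\tau\le C_T\|f\|,\qquad 0<\tau\le T<\infty .
\end{equation}
By Fubini's theorem and uniqueness, Duhamel's formula based on $S$ with a force $F$ is equivalent to the one based on $e^{\tau L}$ with the force $F-\alpha\Lambda w$. We move lower-order terms between generator and force in this way without further comment.

\subsection{The two planar problems}

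In this subsection all functions depend only on $(y,\tau)$. If $\partial_\tau f=\Lh f+F$ and $0\le k<\infty$, integration by parts gives
\begin{equation}\label{e.energy}
\frac12\ddt\|f\|_k^2=-\|\nabla f\|_k^2+\int(Q_kf^2+Ff)\rho_k,\qquad Q_k=\frac12+\frac{\Delta\rho_k}{2\rho_k}-\frac{y\cdot\nabla\rho_k}{4\rho_k}.
\end{equation}
A cut-off in $y$ justifies this whenever $f$, $\nabla f$ and $F$ are bounded in $L^2(k)$ locally in $\tau>0$. We have $Q_0=\frac12$ and, with $\sigma=(1+\frac{|y|^2}{4m})^{-1}\in(0,1]$,
\begin{equation}\label{e.Q}
Q_m=\tfrac{1-m}2+m\sigma-\tfrac{m-1}2\sigma^2\le1,\qquad \lim_{|y|\to\infty}Q_m=\tfrac{1-m}2<-\nu .
\end{equation}
The field $U$ is divergence-free and tangent to circles. Hence a term $U\cdot\nabla f$ never contributes to an energy identity with a radial weight.

We begin with the equation for the horizontal components.

\begin{lemma}\label{l.hor}
Let $h$ be a mild solution in $L^2(m)^2$ of
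\[
\partial_\tau h=(\Lh-\chi-\tfrac12)h-\alpha(U\cdot\nabla h-h\cdot\nabla U)+F .
\]
Then
\[
\|h(\tau)\|\le Ce^{-\tau/2}\|h(0)\|+C\int_0^\tau e^{-(\tau-s)/2}\big(\|F(s)\|+\|\nabla\cdot h(s)\|\big)\,ds .
\]
\end{lemma}

\begin{proof}
Let $q=y\cdot h$. Then $h\cdot\nabla U=\varphi h^\perp+2q\varphi'y^\perp$. The first term is orthogonal to $h$. The second has norm at most $C\|q\|_0$, because $|\varphi'(|y|^2)y|\le C(1+|y|)^{-3}$ and $m\le3$. Since $y\cdot U=0$, we also have $y\cdot(U\cdot\nabla h-h\cdot\nabla U)=U\cdot\nabla q$, so that
\[
\partial_\tau q=(\Lh-\chi-1)q-\alpha U\cdot\nabla q-2\nabla\cdot h+y\cdot F .
\]
Apply \eqref{e.energy} to $h$ with $k=m$ and to $q$ with $k=0$. As $\chi\ge1$, we find
\[
\ddt\|h\|\le-\tfrac12\|h\|+C_0\|q\|_0+\|F\|,\qquad \ddt\|q\|_0\le-\tfrac32\|q\|_0+2\|\nabla\cdot h\|+C\|F\| .
\]
Thus $H=\|h\|+C_0\|q\|_0$ satisfies $H'\le-\frac12H+C(\|F\|+\|\nabla\cdot h\|)$, and $\|h\|\le H\le C\|h\|$.
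\end{proof}

On fields $(0,0,f(y))$, the operator $\Lambda$ acts as $\Lambda_2f=U\cdot\nabla f+(K_{2D}*f)\cdot\nabla g$. Let $S_2(\tau)$ be the semigroup generated by $\Lh-\alpha\Lambda_2$. Lemma \ref{l.V} defines it both on $L^2(m)$ and on $L^2(\infty)$. We also use the bounded projection
\[
\Pi f=\Big(\int f\Big)g-\sum_{i=1,2}\Big(\int y_if\Big)\partial_ig
\]
of $L^2(m)$. Since $K_{2D}$ is odd and $y\cdot K_{2D}(y)=0$, exchanging the variables in the double integrals gives
\begin{equation}\label{e.cancel}
\int f\,(K_{2D}*f)=0,\qquad \int f\;y\cdot(K_{2D}*f)=0,\qquad f\in L^2(m).
\end{equation}
These integrals converge absolutely, because $\|(1+|y|)f\|_{L^{4/3}}\le C\|f\|$ and convolution with $|K_{2D}|$ maps $L^{4/3}$ to $L^4$. If also $\nabla f\in L^2(m)$, the first identity and its polarization give
\begin{equation}\label{e.Pi}
\Pi\big((K_{2D}*f)\cdot\nabla f\big)=0,\qquad \Pi\Lambda_2f=0 .
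\end{equation}

\begin{lemma}\label{l.ver}
For $f\in L^2_0(m)$ we have $\|S_2(\tau)f-e^{-\tau/2}\Pi f\|\le Ce^{-\nu\tau}\|f\|$.
\end{lemma}

\begin{proof}
By \eqref{e.Pi}, $\Pi S_2(\tau)f=e^{\tau\Lh}\Pi f=e^{-\tau/2}\Pi f$. It remains to estimate $(I-\Pi)S_2(\tau)f$.

In $L^2(\infty)$, the operator $-\Lh$ is conjugate to a harmonic oscillator. Its eigenvalues are $0,\frac12,1,\dots$, and $\Pi$ is the orthogonal projection on the first two eigenspaces. In the scalar product of this space, $\langle\Lambda_2h,h\rangle=0$, by $\nabla g=-\frac12yg$ and \eqref{e.cancel}. By \eqref{e.Pi}, also $\langle\Lambda_2h,(I-\Pi)h\rangle=0$. The energy identity for $(I-\Pi)S_2(\tau)h$ therefore gives
\begin{equation}\label{e.gauss}
\|(I-\Pi)S_2(\tau)h\|_{L^2(\infty)}\le e^{-\tau}\|h\|_{L^2(\infty)} .
\end{equation}

By \eqref{e.Q}, there is a disc $B$ such that $Q_m-2\cdot\mathbf 1_B\le-\nu$. Let $f_1$ solve
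\[
\partial_\tau f_1=\Lh f_1-\alpha U\cdot\nabla f_1-2\cdot\mathbf 1_Bf_1,\qquad f_1(0)=f .
\]
Then $\|f_1(\tau)\|\le e^{-\nu\tau}\|f\|$ by \eqref{e.energy}. Duhamel's formula reads
\[
S_2(\tau)f=f_1(\tau)+\int_0^\tau S_2(\tau-s)Df_1(s)\,ds,\qquad Dh=2\cdot\mathbf 1_Bh-\alpha(K_{2D}*h)\cdot\nabla g .
\]
By \eqref{e.BS1}, $D$ is bounded from $L^2(m)$ to $L^2(\infty)$. We conclude by applying $I-\Pi$ and using \eqref{e.gauss} and $\nu<1$.
\end{proof}

\subsection{The three-dimensional problem}

\begin{proof}[Proof of Proposition \ref{p.lin}]
By \eqref{e.loc} and the semigroup property, there is $b\ge-\frac12$ such that
\begin{equation}\label{e.b}
\|S(\tau)\|_{Y\to Y}\le Ce^{b\tau},\qquad \tau\ge0 .
\end{equation}
We show that \eqref{e.b} then holds with $b$ replaced by $b'=\max(b-\frac14,-\frac12)$. Finitely many repetitions lead to $b=-\frac12$, and \eqref{e.loc} then gives the gradient bound.

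\emph{Step 1: the vertical derivative.} Let $\theta_\ell f=f(y,z+\ell)$. The formula for $e^{\tau\Lv}$ shows that $\theta_\ell e^{\tau L}=e^{\tau L}\theta_{\ell e^{-\chi\tau}}$, and $\Lambda$ commutes with $\theta_\ell$. By uniqueness, $\theta_\ell S(\tau)=S(\tau)\theta_{\ell e^{-\chi\tau}}$. Taking difference quotients, we get
\[
\|\partial_3S(\tau)f\|\le e^{-\chi\tau}\|S(\tau)\|_{Y\to Y}\|\partial_3f\| .
\]
Now let $f\in Y$ with $\|f\|\le1$, and put $w(\tau)=S(\tau)S(1)f$ and $v=K_{3D}*w$. By \eqref{e.loc} and \eqref{e.b},
\begin{equation}\label{e.d3}
\|w(\tau)\|\le Ce^{b\tau},\qquad \|\partial_3w(\tau)\|\le Ce^{(b-1)\tau}.
\end{equation}

\emph{Step 2: the error terms.} The equation for $w$ is
\begin{equation}\label{e.sys}
\begin{aligned}
\partial_\tau w'-\Lv w'&=(\Lh-\chi-\tfrac12)w'-\alpha(U\cdot\nabla'w'-w'\cdot\nabla'U)+F',\\
\partial_\tau w_3-\Lv w_3&=(\Lh-\alpha\Lambda_2)w_3+F_3,
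\end{aligned}
\end{equation}
with
\[
F'=\alpha g\,\partial_3v',\qquad F_3=\alpha g\,\partial_3v_3-\alpha(v'-K_{2D}*w_3)\cdot\nabla'g .
\]
Here $\int F_3\,dy=0$, because $F_3=\alpha\Lambda_2w_3-\alpha(\Lambda w)_3$. From \eqref{e.BS1}, \eqref{e.BS2}, \eqref{e.d3} and $\nabla'\cdot w'=-\partial_3w_3$ we obtain
\begin{equation}\label{e.F}
\|F(\tau)\|+\|\nabla'\cdot w'(\tau)\|\le Ce^{(b-\frac13)\tau}.
\end{equation}

\emph{Step 3: averaging in $z$.} Fix $T>0$ and $z\in\R$, and set $\tilde w(\tau)=\big(e^{(T-\tau)\Lv}w(\tau)\big)(\cdot,z)$ for $0\le\tau\le T$. Define $\tilde F$ in the same way. This is an average in the vertical variable against a probability measure, so it commutes with operators acting in $y$ and does not increase norms. Applying it to Duhamel's formula, we see that $\tilde w$ solves \eqref{e.sys} with $\Lv$ deleted and with force $\tilde F$. Since $\tilde w(T)=w(\cdot,z,T)$, Lemmas \ref{l.hor} and \ref{l.ver} and \eqref{e.F} give
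\[
\|w(\cdot,z,T)\|_{L^2(m)}\le Ce^{-T/2}+C\int_0^Te^{-(T-s)/2}e^{(b-\frac13)s}\,ds\le Ce^{b'T}.
\]
The last inequality holds because $b'\ge-\frac12$ and $b'>b-\frac13$. The constant is independent of $z$ and $T$, which proves the claim.
\end{proof}

\section{The nonlinear problem}\label{s.nl}

Write $E=E_\infty(Y)$. Theorem \ref{t.main} will follow from this statement in similarity variables.

\begin{theorem}[nonlinear stability]\label{t.nl}
Let $w_0\in L^2_0(m)$. Then \eqref{e.mild} has a solution $W_{2d}=(0,0,w)\in E$ with data $(0,0,w_0)$, and
\begin{equation}\label{e.prof}
\|w(\tau)-e^{-\tau/2}\Pi w_0\|\le Ce^{-\nu\tau}.
\end{equation}
There is $\varepsilon_0>0$ such that, for $W_{0,3d}\in Y$ with $\|W_{0,3d}\|\le\varepsilon_0$, it also has a solution $\W\in E$ with data $(0,0,w_0)+W_{0,3d}$, and
\begin{equation}\label{e.lip}
\|\W-W_{2d}\|_E\le C\|W_{0,3d}\| .
\end{equation}
These solutions are unique in $E_T(X(m)^3)$ for every finite $T$. The constants $\varepsilon_0$ and $C$ depend only on $\alpha,\mu,m,\nu$ and $w_0$.
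\end{theorem}

Only $\chi\ge1$ is used in the proof. The theorem therefore also covers the steady Burgers vortex, for which $\chi=1$.

\subsection{Large planar perturbations}\label{s.2d}

A field $(0,0,w(y,\tau))$ solves \eqref{e.W} exactly when $\Omega=\alpha g+w$ solves the rescaled planar vorticity equation
\begin{equation}\label{e.2d}
\partial_\tau\Omega=\Lh\Omega-V\cdot\nabla\Omega,\qquad V=K_{2D}*\Omega .
\end{equation}
We use the following two facts.

\smallskip
\noindent{\bf (A)} \emph{For any initial value in $L^2(m)$, equation \eqref{e.2d} has a mild solution $\Omega\in C([0,\infty);L^2(m))$ with $\sup_{\tau>0}[\Omega(\tau)]_\tau<\infty$.} See \cite[Theorem 1.4 and Lemma 2.1]{GW1}.

\smallskip
\noindent{\bf (B)} \emph{If the drift $\mathbf b$ is bounded, the fundamental solution of $\partial_t-\Delta+\mathbf b\cdot\nabla$ in $\R^2$ is at least $c(t-s)^{-1}e^{-|x-\bar x|^2/(c(t-s))}$ for $0<t-s\le2$, where $c>0$ depends only on $\sup|\mathbf b|$.} See \cite{Ar}.

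\begin{proposition}[\cite{GW1}]\label{p.2d}
Let $\Omega=\alpha g+w$ be the solution in {\rm(A)} with $w(0)=w_0\in L^2_0(m)$. Then $\|w(\tau)\|\to0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
By (A) and \eqref{e.BS1}, $V$ is bounded for $\tau\ge1$. For these times consider the linear equation
\begin{equation}\label{e.pass}
\partial_\tau f=\Lh f-V\cdot\nabla f+F .
\end{equation}
In \eqref{e.energy}, the drift adds $V\cdot\nabla\rho_m/(2\rho_m)$ to $Q_m$. The sum is bounded, and it is less than $-\frac12$ outside a fixed disc. Nash's inequality $\|f\|_{L^2}^2\le C\|f\|_{L^1}\|\nabla f\|_{L^2}$ then gives
\begin{equation}\label{e.up}
\ddt\|f\|^2\le-\|f\|^2+C\|f\|_{L^1}^2+2\|F\|\,\|f\| .
\end{equation}
The same holds with any finite $k>2$ in place of $m$.

When $F=0$, the substitution $f=tf^\sharp(\sqrt t\,y,t)$, $t=e^{\tau-n}$, turns \eqref{e.pass} into a heat equation with bounded divergence-free drift. So the evolution preserves sign and mass and does not increase the $L^1$ norm. By (B), for each disc $B$ there is $c_B>0$ such that nonnegative solutions satisfy
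\begin{equation}\label{e.har}
\inf_Bf(n+1)\ge c_B\int_Bf(n),\qquad n\ge1 .
\end{equation}
Let $p$ be the solution with $F=0$ and $p(1)=g$, and put $r=\Omega-\alpha p$. Then $p$ is a probability density, and $r$ is a solution with $F=0$ and zero mass. By \eqref{e.up}, both are bounded in $L^2(m)$, and $p$ has finite moments of all orders.

\emph{The part of zero mass.} Suppose that $\|r(\tau)\|_{L^1}$ decreases to $4\delta>0$. The positive and negative parts of $r(n)$ then have mass at least $2\delta$ each. By the bound in $L^2(m)$, each has mass at least $\delta$ in a disc $B$ independent of $n$. Let them evolve separately until time $n+1$. By \eqref{e.har}, both are then at least $c_B\delta$ on $B$, so
\[
\|r(n+1)\|_{L^1}\le\|r(n)\|_{L^1}-2c_B\delta|B|
\]
for all $n$, which is impossible. Hence $\|r\|_{L^1}\to0$, and $\|r\|\to0$ by \eqref{e.up}.

\emph{The positive part.} The relative entropy $H=\int p\log(p/g)$ satisfies
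\[
H'=-\int p\,\Big|\nabla\log\frac pg\Big|^2+\frac12\int p\;y\cdot V .
\]
(To justify this, differentiate $\int|y|^2p$ and $\int((p+\eta)\log(p+\eta)-\eta\log\eta)$, and let $\eta\downarrow0$.) The first integral is at least $H$, by the Gaussian logarithmic Sobolev inequality \cite{Gr}. In the second, \eqref{e.cancel} allows us to replace $V$ by $K_{2D}*r$. Thus
\[
H'\le-H+\|yp\|_{L^{4/3}}\|K_{2D}*r\|_{L^4}\le-H+C\|r\|,
\]
and $H\to0$. By Pinsker's inequality, $\|p-g\|_{L^1}^2\le2H\to0$.

It follows that $w=\alpha(p-g)+r$ tends to $0$ in $L^1$. Being bounded in $L^2(m)$, it also tends to $0$ in $L^{4/3}$. Finally, $w$ solves \eqref{e.pass} with $F=-\alpha(K_{2D}*w)\cdot\nabla g$, and $\|F\|\le C\|w\|_{L^{4/3}}\to0$. So \eqref{e.up} gives $\|w\|\to0$.
\end{proof}

\subsection{Three-dimensional perturbations}

\begin{proof}[Proof of Theorem \ref{t.nl}]
The difference of two solutions $\W_1,\W_2\in E_T(X(m)^3)$ with the same data is a fixed point of $\mathcal J$, for $\mathcal R=S$ and $\mathcal A=N(\W_1,\cdot)+N(\cdot,\W_2)$. By \eqref{e.N}, \eqref{e.loc} and Lemma \ref{l.V}, it vanishes. This proves uniqueness.

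For existence, write \eqref{e.mild} as $\Psi(\W)=S(\cdot)\W_0$, where
\[
\Psi(\W)(\tau)=\W(\tau)-\int_0^\tau S(\tau-s)N(\W(s),\W(s))\,ds .
\]
By Proposition \ref{p.lin}, the map $\W_0\mapsto S(\cdot)\W_0$ is bounded from $Y$ to $E$, and $\mathcal R=S$ satisfies the hypothesis of Lemma \ref{l.V} with $Z=Y$ and $T=\infty$. By Lemmas \ref{l.BS} and \ref{l.V}, $\Psi$ is a continuous quadratic map of $E$. Its derivative at any $\W\in E$ is $I-\mathcal J$ with $\mathcal A=N(\W,\cdot)+N(\cdot,\W)$, and is therefore invertible. By the inverse function theorem, the set
\[
\mathcal O=\{\W_0\in Y:\ \eqref{e.mild}\text{ has a solution in }E\}
\]
is open in $Y$, and the solution is a locally Lipschitz function of $\W_0\in\mathcal O$.

Clearly $0\in\mathcal O$. Let $W_{2d}=(0,0,w)$ be the solution given by (A). It lies in $E_T(Y)$ for all finite $T$, and $W_{2d}(\tau_0)\in\mathcal O$ for some $\tau_0$ by Proposition \ref{p.2d}. By uniqueness, $W_{2d}(\tau_0+\cdot)\in E$, and hence $W_{2d}\in E$. Thus $(0,0,w_0)\in\mathcal O$, which gives $\varepsilon_0$, $\W$ and \eqref{e.lip}.

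Finally,
\[
w(\tau)=S_2(\tau)w_0-\int_0^\tau S_2(\tau-s)F(s)\,ds,\qquad F=(K_{2D}*w)\cdot\nabla w .
\]
Here $\Pi F=0$ by \eqref{e.Pi}, and $\|F(s)\|\le Ca(s)^{-3/4}e^{-s}$ by \eqref{e.N}. Since $\nu<1$, Lemma \ref{l.ver} gives \eqref{e.prof}.
\end{proof}

\subsection{The secondary profile and the remaining weights}\label{s.end}

\begin{proof}[Proof of Theorem \ref{t.main}]
Now let $m\in(2,\infty]$, and apply Theorem \ref{t.nl} with the exponent $m_0=\min(m,3)$ to
\[
\W_0(\xi)=(\mu-1)^{-1}\omega_0\big(\xi/\sqrt{\mu-1}\big)=(0,0,w_0)+W_{0,3d}.
\]
This is possible for small $\varepsilon$, since $\|W_{0,3d}\|_{m_0}\le C\|\omega_{0,3d}\|_m$. We obtain a solution, unique in a class that contains the one in the statement.

A change of variables gives $\Pi w_0=\sum_i\lambda_i\partial_ig$. By \eqref{e.prof}, the field $e^{\tau/2}W_{2d}-\sum_i\lambda_i\partial_iG$ tends to $0$ in $X(m_0)^3$. Its gradient is bounded there for $\tau\ge1$, so its velocity tends to $0$ uniformly by \eqref{e.BS1}. Together with \eqref{e.lip} and \eqref{e.BS1}, this yields
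\[
\limsup_{\tau\to\infty}\Big\|e^{\tau/2}\V(\tau)-\sum_{i=1,2}\lambda_i\partial_iU^G\Big\|_{L^\infty(\R^3)}\le C\|W_{0,3d}\|_{m_0}.
\]
Since $(1-t)^{1-\mu/2}u=\sqrt{\mu-1}\,e^{\tau/2}\V$, we get \eqref{e.main2}, and with it \eqref{e.main1}.

It remains to check that the solution keeps the weight of its data. Let $\rho$ be an admissible weight with $\W_0\in X(\rho)^3\subset X(m_0)^3$, for instance $\rho=\rho_m$. Since $LG=0$ and $N(G,G)=0$, the total vorticity $\Omega=\alpha G+\W$ solves the equation
\[
f(\tau)=e^{\tau L}(\alpha G+\W_0)+\int_0^\tau e^{(\tau-s)L}N(\Omega(s),f(s))\,ds,
\]
which is linear in $f$. By \eqref{e.free}, \eqref{e.N} and Lemma \ref{l.V}, this equation has a solution in $E_T(X(\rho)^3)$ for every finite $T$. It has only one solution in the larger space $E_T(X(m_0)^3)$. So $\Omega$, and hence $\W$, belongs to $E_T(X(\rho)^3)$. Returning to the variables $(x,t)$ completes the proof.
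\end{proof}

\begin{remark}\label{r.gauss}
Suppose that $m=\infty$ and that the weight is written in the original variables, as $e^{|x'|^2/4}=e^{|y|^2/(4\beta(t))}$. If $\mu>\frac32$, Theorem \ref{t.main} remains true: take $\rho=e^{|y|^2/(4\beta(0))}$ in the last step and note that $\beta$ increases. If $\mu\le\frac32$, such data belong to $\X(\infty)$ in the variable $\xi$. The theorem then applies to them as stated, but we do not claim that the weight $e^{|x'|^2/4}$ persists.

For $\mu<\frac32$ it does not persist in general. Take $\alpha\ne0$, $\omega_{0,3d}=0$ and $\lambda=(\lambda_1,\lambda_2)\ne0$. Persistence would make $w$ and $\nabla w$ bounded in $L^2(e^{c|y|^2})$, for some $c>\frac12$, on a short time interval. Expanding the Biot-Savart law at infinity, we would have there
\[
\partial_\tau w-\Lh w+\nabla\cdot(Vw)=-\tfrac\alpha2\big(e^{-\tau/2}\lambda\cdot K_{2D}(y)+O(|y|^{-2})\big)\,g(y).
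\]
Test against a fixed nonnegative bump function, translated to distance $R$ in a direction orthogonal to $\lambda$. The left side is at most $e^{-cR^2/2+O(R)}$ in size, and the right side is at least $e^{-R^2/4-O(R)}$. This is a contradiction for large $R$.
\end{remark}

\end{document}
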